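# Optimal NISQ Lifting via Weighted Measure-and-Reprogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal loss of lifting theorems for search games in the quantum random oracle model against Noisy Intermediate-Scale Quantum (NISQ) adversaries. Each query may have its own dephasing rate, which covers both hybrid algorithms and noisy oracles. For every sequence of rates and every number $k$ of challenger queries, we show that the optimal loss is *exactly* the value of an explicit finite optimization problem, and that finding $k$ marked inputs is the extremal game.

For $T$ queries with noise rate $p$, the loss is $\Theta(\min\{T^2/k^2,\,T/(pk)\})^k$. For quantum depth $d$ it is $\Theta(\min\{T^2/k^2,\,dT/k\})^k$. The bounds of Cojocaru, Garay, Liu and Song in these models are $\Theta(T^2)^k$ for constant $p<1$ or $d\ge2$, and they suggested that a tight theorem might not exist. For hybrid algorithms with at least $k^2$ queries of each kind, we remove the factor $4^k$ from their loss, up to a polynomial in $k$, and show that no further exponential saving is possible. Direct product theorems for noisy and bounded-depth adversaries follow.

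## 1 Introduction

The post-quantum security of hash-based constructions is usually analyzed in the quantum random oracle model (QROM) [BDF+11]. This model lets the attacker stay coherent through all of its queries, which near-term devices cannot do. Three weaker models have therefore been studied:

1. *Hybrid* algorithms have separate budgets of quantum and classical queries.
2. Algorithms with a *noisy oracle* have each query turn classical with probability $p$.
3. *Bounded-depth* algorithms are measured completely after every $d$ queries.

A lifting theorem bounds the success probability of such an attacker by that of a $k$-query attacker, where $k$ counts the challenger's queries, times a *loss* that does not depend on the game. Cojocaru, Garay, Liu and Song [CGLS25] proved the first lifting theorems in all three models. Their hybrid loss is tight up to $2^{O(k)}$. Their other two bounds are not tight even for inverting a function with range size $N$: at constant noise they give $O(T^2/N)$, while the answer is $\Theta(T/N)$ [HLS24].

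### 1.1 Summary of Our Results

**Optimal Lifting for Every Noise Schedule.** In a *schedule* $\mathbf p=(p_1,\dots,p_T)$, query $t$ is classical with probability $p_t$. Hybrid algorithms have $p_t\in\{0,1\}$, and a noisy oracle has $p_t=p$. Definition 3.1 attaches a number $L(\mathbf p,k)$ to each schedule.

**Theorem 1.1 (Optimal Lifting, Informal).** *Let $\mathcal G$ be a search game whose challenger makes at most $k$ classical queries. Every adversary $\mathcal A$ with schedule $\mathbf p$ satisfies*
$$\Pr[\mathcal A\text{ wins }\mathcal G]\le L(\mathbf p,k)\cdot\omega(\mathcal G).$$
*Here $\omega(\mathcal G)$ is the best probability that a classical $k$-query adversary wins while querying only points that the challenger also queries. For every $\mathbf p$ and $k$, no smaller factor is valid.*

Exact optimality refers to oracles with independent, possibly biased values, and to adversaries that learn which queries were classical. The orders of growth in the next two statements are optimal even for uniform oracles and without this information.

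**Lifting in the Noisy Oracle and Bounded-Depth Models.** Let $k\le T$.

**Theorem 1.2 (Noisy Oracles, Informal).** *For $T$ queries with noise rate $p$, the optimal loss is*
$$\Theta\left(\min\left\{\frac{T^2}{k^2},\frac{T}{pk}\right\}\right)^k.$$

**Corollary 1.3 (Bounded Depth, Informal).** *For $T$ queries and depth $d\le T$, the optimal loss is $\Theta(\min\{T^2/k^2,\,dT/k\})^k$.*

The noisy loss in [CGLS25] is $O\big(\binom Tk(((1-p)Tk)^k+k)\big)$. Ignoring the noise and applying [CGLS24] gives $O(T^2/k^2)^k$. At constant noise our loss is $O(T/k)^k$, the same order as for a classical adversary.

*Remark.* The doubt in [CGLS25] about a tight theorem comes from games in which shallow algorithms already achieve a quantum advantage. Those examples are consistent with our results. We identify the best game-independent factor, which does not imply that noise is harmful in every game.

**Sharp Lifting in the Hybrid Model.** For $q$ quantum and $c$ classical queries, the loss stated in [CGLS25] is $4^kkA_{k,q,c}$, where
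$$A_{k,q,c}=\sum_{j=0}^k\binom qj^2\binom kj\binom c{k-j}.$$
(Their proof appends $k$ classical queries and sums $k+1$ terms. The resulting adjustments matter only for small parameters.)

**Theorem 1.4 (Hybrid Algorithms, Informal).** *For the worst order of queries, the optimal loss at $k=1$ is exactly $(2q+\sqrt{c+1})^2$. When $q,c\ge k^2$, it lies between $A_{k,q,c}/2$ and $60k(k+1)^2A_{k,q,c}$.*

**Weighted Measure-and-Reprogram.** These results come from a new reprogramming theorem (Theorem 3.2). Its simulator has two implementations with the same output distribution. One makes at most $k$ *classical* queries and is not time-efficient. The other makes $k$ quantum queries, uses the adversary as a black box, and is efficient for our closed-form bounds.

**Applications.** We derive direct product theorems for noisy and bounded-depth adversaries. We also obtain bounds for multi-search, multi-image inversion, multi-collision finding and 3SUM.

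### 1.2 Related Work

Measure-and-reprogram was developed in [DFMS19, DFM20]. Yamakawa and Zhandry [YZ21] used it to lift to $k$ classical queries with loss $(2q+1)^{2k}$. The coherent version [CGLS24] has loss $4^k\binom{q+k}k^2$ and uses $k$ quantum queries. Other lifting theorems treat permutations [CHL+25] and keyed oracles [BH26].

For NISQ algorithms, tight bounds are known for particular problems. These include search [SZ19, Ros22, Ros23, CGS23], collision finding [HLS24], and several problems in the bounded-depth model [AGK26]. For hybrid search, [Ros22, CGS23] give the factor $(2q+2\sqrt c+1)^2$, which Theorem 1.4 replaces by the optimal one.

We use several earlier ideas:

- Keeping the reprogrammed points as an unordered set in superposition is from [CGLS24].
- Weighting classical and quantum progress differently is from the analyses of search in [Ros22, Ros23, HLS24].
- Geometric weights are familiar from the multiplicative adversary method [Špa08].
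- The reduction from bounded depth to noise, and the attack by many short Grover searches, appear in [HLS24].
- Our classical simulator is in the spirit of gate-by-gate sampling [BGL22].

**Comparison with [CGLS25].** Their simulator guesses in advance which queries to reprogram, and their analysis pays for the guess through Cauchy–Schwarz. Ours reprograms with a small amplitude at every query. It merges all branches that reprogram the same set, whenever they did so. The amplitudes are governed by weights, and the problem of choosing the best weights is the convex dual of the problem of designing the best multi-search attack. This duality makes the result exact.

### 1.3 Organization of the Paper

Section 2 fixes the model. Section 3 proves the reprogramming and lifting theorems and their optimality. Section 4 evaluates the loss in the three NISQ models, and Section 5 gives applications. Two proofs are deferred to Appendix A.

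## 2 Preliminaries

**Notation.** Let $X$ be finite and $Y=\{0,1\}^n$. A *random oracle* $X\to Y$ has independent, identically distributed values. It is *uniform* if these values are uniform. The operator $P_x$ projects the query input register onto $x$, and $E_y$ XORs $y$ into the query output register. A quantum query to $F$ is $O_F=\sum_xP_xE_{F(x)}$.

### 2.1 Query Algorithms with a Noise Schedule

Let $\mathbf p\in[0,1]^T$. A *$\mathbf p$-algorithm* makes $T$ sequential queries. With probability $1-p_t$, query $t$ applies $O_F$ and reports $\bot$. Otherwise it measures the input register and reports $(x,F(x))$, where $x$ is the outcome. This model can simulate unreported dephasing of the query registers, so our upper bounds cover that variant too.

A *transcript* $\tau$ is a sequence of reports. After receiving $\tau$, the algorithm applies a unitary $U_\tau$. We defer all other measurements. The unnormalized states are $\phi^F_\varnothing=U_\varnothing|0\rangle$ and, for $|\tau|=t-1$,
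$$\phi^F_{\tau\bot}=\sqrt{1-p_t}\,U_{\tau\bot}O_F\phi^F_\tau,\qquad 
\phi^F_{\tau(x,y)}=\sqrt{p_t}\,\mathbf 1[F(x)=y]\,U_{\tau(x,y)}P_x\phi^F_\tau .$$
If $\{\Pi_o\}$ is the final measurement, then $\Pr[\mathcal A^F\to o]=\sum_{|\tau|=T}\|\Pi_o\phi^F_\tau\|^2$.

As in [CGLS25], the schedule is fixed in advance. A hybrid algorithm that chooses its query types adaptively can be put in this form by doubling both budgets [DFH22].

**Reprogramming oracles.** For $H,G:X\to Y$ and $S\subseteq X$, the function $H_S$ equals $G$ on $S$ and $H$ elsewhere.

### 2.2 Games and Success Probabilities

**Definition 2.1 (Search Game).** In a *$k$-query search game* $\mathcal G$, a classical challenger sends a challenge, receives a classical answer, and accepts or rejects. It makes at most $k$ classical oracle queries in total, before or after sending the challenge.

We write $\omega(\mathcal G)$ for the supremum, over classical algorithms $\mathcal B$ with at most $k$ queries, of the probability that $\mathcal B$ wins and every point queried by $\mathcal B$ is also queried by the challenger.

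For $R\subseteq Y^k$, the game $\mathcal G_R$ asks for $k$ distinct inputs whose tuple of images lies in $R$. Following [CGLS25], $p(R)$ is the probability that some reordering of $k$ independent oracle values lies in $R$. The *direct product* $\mathcal G_R^{\otimes g}$ asks for a solution under each of $g$ independent oracles, which are accessed as one oracle on $[g]\times X$.

**Lemma 2.2.** $\omega(\mathcal G_R^{\otimes g})\le p(R)^g$.

*Proof.* After $\mathcal B$ answers, let it query its outputs, and then further points until it has made at least $k$ distinct queries to each oracle. By lazy sampling, the first $k$ fresh answers from each oracle form $gk$ independent values. On the event counted by $\omega$, these are the images of the outputs, in some order for each oracle. ∎

## 3 Weighted Measure-and-Reprogram

### 3.1 Main Theorem

Fix $\mathbf p$ and $k\geq1$. A *pattern* is a string $h$ over $\{\bot,0,1\}$ of length at most $T$ with at most $k$ ones. Let $r(h)$ be $k$ minus the number of ones, and put
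$$\Phi_r(a)=\Big(\sum_{j=0}^r\binom rj^{1/2}a_j\Big)^2 .$$

**Definition 3.1 (The Loss).** A *plan* assigns nonnegative numbers $a^h_0,\dots,a^h_{r(h)}$ to each pattern, starting from $a^\varnothing=(1,0,\dots,0)$. At a pattern $h$ of length $t-1<T$, it chooses $u_j,v_j\ge0$ with $u_j^2+v_j^2=(a_j^h)^2$ and $u_0=0$. With $v_{-1}=0$, it then sets
$$
\begin{aligned}
(a_j^{h\bot})^2&=(1-p_t)\big(v_j^2+(u_j+2v_{j-1})^2\big)&&(j\le r(h)),\\
(a_j^{h0})^2&=p_t\,v_j^2&&(j\le r(h)),\\
(a_j^{h1})^2&=p_t\,(u_{j+1}+v_j)^2&&(j<r(h)).
\end{aligned}\tag{1}
$$
The *value* of the plan is $\sum_{|h|=T}\Phi_{r(h)}(a^h)$. We define $L(\mathbf p,k)$ as the maximum value of a plan.

Intuitively, $\bot$ is a coherent query, while $1$ and $0$ are classical queries that do and do not hit a relevant point. The number $a_j^h$ measures the amplitude of holding $j$ relevant points coherently. Its part $u_j$ queries one of them again, and its part $v_j$ queries a fresh point.

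**Theorem 3.2 (Weighted Measure-and-Reprogram).** *Let $\mathcal A$ be a $\mathbf p$-algorithm and let $W>L(\mathbf p,k)$. There is a simulator that either aborts or outputs a pair $(o,Q)$ with $Q\subseteq X$, with the following property. For all functions $H,G$, all $S\subseteq X$ with $|S|\le k$, and all $o$,*
$$\Pr[\mathsf{Sim}^{H,G}\to(o,Q)\text{ for some }Q\subseteq S]\ \ge\ \frac1W\Pr[\mathcal A^{H_S}\to o].\tag{2}$$
*The simulator can be implemented in either of two ways.*

1. *It makes at most $k$ classical queries to $G$, and $Q$ is the set of these queries. Its running time and its access to $H$ are unrestricted.*
2. *It makes $k$ quantum queries to $G$, $O(kT)$ queries to $H$, and $k+1$ controlled passes through the circuit of $\mathcal A$.*

Summing (2) over the outputs that satisfy a predicate gives the usual form of a measure-and-reprogram statement.

**Theorem 3.3 (Optimal Lifting).** *For every $k$-query search game $\mathcal G$ and every $\mathbf p$-algorithm $\mathcal A$,*
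$$\Pr[\mathcal A\text{ wins }\mathcal G]\le L(\mathbf p,k)\,\omega(\mathcal G).$$
*In particular, $\Pr[\mathcal A\text{ wins }\mathcal G_R]\le L(\mathbf p,k)\,p(R)$. For every $\mathbf p$ and $k$, both statements become false if $L(\mathbf p,k)$ is replaced by a smaller number.*

The simulator is specified by weights of the following kind.

**Definition 3.4 (Admissible Weights).** Numbers $w^h_j\ge0$, for $0\le j\le r(h)$, are *admissible* if they satisfy three conditions. In the first two, $|h|=t-1<T$.

- **(W1)** For $j\le r(h)$, we have $\lambda^h_j:=w_j^h-(1-p_t)w_j^{h\bot}-p_tw_j^{h0}\ge0$.
- **(W2)** For $j<r(h)$ and all $u,v\ge0$,
$$(1-p_t)w_{j+1}^{h\bot}(u+2v)^2+p_tw_j^{h1}(u+v)^2\le\lambda_j^hv^2+w_{j+1}^hu^2.$$
- **(W3)** For $|h|=T$ and all nonnegative $a$, we have $\Phi_{r(h)}(a)\le\sum_jw_j^ha_j^2$.

Their *cost* is $w_0^\varnothing$, which we require to be positive.

The proofs have four steps.

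1. We bound the output probabilities of $\mathcal A$ by a weighted sum of squared norms (Section 3.2).
2. We build a simulator that realizes this sum, divided by the cost (Section 3.3).
3. We find weights of cost arbitrarily close to $L(\mathbf p,k)$ (Section 3.4).
4. We turn every plan into an attack on multi-search (Section 3.5).

### 3.2 Bounding the Success of $\mathcal A$

Fix $H$, $G$ and admissible weights. A *history* $\sigma$ is a sequence of symbols $\bot$ and pairs $(x,b)\in X\times\{0,1\}$, in which $b=1$ is allowed only at the first occurrence of $x$. Let $D(\sigma)$ be the set of points that occur in $\sigma$, and let $M(\sigma)$ be the set of those that occur with $b=1$.

Replacing each $(x,b)$ by $(x,H_{M(\sigma)}(x))$ gives a transcript $\tau(\sigma)$. Replacing it by $b$ gives a string $h(\sigma)$.

A *node* is a pair $(\sigma,J)$ with $J\subseteq X\setminus D(\sigma)$ whose *level* $|M(\sigma)|+|J|$ is at most $k$. Its weight and its vector are
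$$w_{\sigma,J}=w^{h(\sigma)}_{|J|},\qquad \psi_{\sigma,J}=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\,\phi_{\tau(\sigma)}^{H_{M(\sigma)\cup I}}.\tag{3}$$
The vector depends on $G$ only through its values on $M(\sigma)\cup J$.

**Lemma 3.5.** *For $|S|\le k$ and every $o$,*
$$\Pr[\mathcal A^{H_S}\to o]\le\sum_{\substack{(\sigma,J):\ |\sigma|=T\\ M(\sigma)\cup J\subseteq S}}w_{\sigma,J}\|\Pi_o\psi_{\sigma,J}\|^2.$$

*Proof.* Each transcript consistent with $H_S$ equals $\tau(\sigma)$ for exactly one history with $M(\sigma)=S\cap D(\sigma)$. For this history, inclusion–exclusion in (3) gives
$$\phi^{H_S}_{\tau(\sigma)}=\sum_{J\subseteq S\setminus M(\sigma)}\psi_{\sigma,J}.$$
Put $r=r(h(\sigma))$. Let $a_j^2$ be the sum of $\|\Pi_o\psi_{\sigma,J}\|^2$ over the sets $J$ of size $j$ in this expansion. There are at most $\binom rj$ such sets. The triangle inequality, Cauchy–Schwarz and (W3) give
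$$\|\Pi_o\phi^{H_S}_{\tau(\sigma)}\|^2\le\Phi_r(a)\le\sum_jw_j^{h(\sigma)}a_j^2.$$
Now sum over the transcripts. ∎

The next lemma shows that, for a fixed query input, a query couples at most two nodes. Write $\hat\psi_{\sigma,J}=U_{\tau(\sigma)}^{-1}\psi_{\sigma,J}$. Call $x$ *available* at $(\sigma,J)$ if $x\notin D(\sigma)\cup J$ and the level of $(\sigma,J)$ is less than $k$.

**Lemma 3.6.** *Let $(\sigma,J)$ be a node with $|\sigma|=t-1$. Let $x\notin J$ and $\mathbf v=P_x\psi_{\sigma,J}$. Then*
$$P_x\hat\psi_{\sigma\bot,J}=\sqrt{1-p_t}\,E_{H_{M(\sigma)}(x)}\mathbf v,\qquad\hat\psi_{\sigma(x,0),J}=\sqrt{p_t}\,\mathbf v.\tag{4}$$
*If $x$ is available and $\mathbf u=P_x\psi_{\sigma,J\cup\{x\}}$, then also*
$$
\begin{aligned}
\mathbf a:=P_x\hat\psi_{\sigma\bot,J\cup\{x\}}&=\sqrt{1-p_t}\,\big(E_{G(x)}(\mathbf u+\mathbf v)-E_{H(x)}\mathbf v\big),\\
\mathbf b:=\hat\psi_{\sigma(x,1),J}&=\sqrt{p_t}\,(\mathbf u+\mathbf v).
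\end{aligned}\tag{5}
$$
*In that case, with $h=h(\sigma)$ and $j=|J|$,*
$$w_{j+1}^{h\bot}\|\mathbf a\|^2+w_j^{h1}\|\mathbf b\|^2\le\lambda_j^h\|\mathbf v\|^2+w_{j+1}^h\|\mathbf u\|^2.\tag{6}$$

*Proof.* Write $M=M(\sigma)$. All oracles $H_{M\cup I}$ with $I\subseteq J$ take the value $H_M(x)$ at $x$. Applying the recursion of Section 2.1 to each term of (3) therefore gives (4).

If $x$ is available, these oracles take the value $H(x)$ at $x$, while the oracles $H_{M\cup I\cup\{x\}}$ take the value $G(x)$. Moreover, (3) implies
$$P_x\sum_{I\subseteq J}(-1)^{|J\setminus I|}\phi_{\tau(\sigma)}^{H_{M\cup I\cup\{x\}}}=\mathbf u+\mathbf v.$$
This gives (5). Finally, $\|\mathbf a\|\le\sqrt{1-p_t}(\|\mathbf u\|+2\|\mathbf v\|)$ and $\|\mathbf b\|\le\sqrt{p_t}(\|\mathbf u\|+\|\mathbf v\|)$, so (6) follows from (W2). ∎

### 3.3 The Success of the Simulator

**Definition 3.7 (Weighted Measure-and-Reprogram Experiment).** The simulator walks on nodes, starting at $(\varnothing,\emptyset)$. At a node $(\sigma,J)$ with $|\sigma|=t-1<T$, it puts $h=h(\sigma)$ and $j=|J|$ and proceeds as follows.

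1. Draw $x$ with probability $\|P_x\psi_{\sigma,J}\|^2/\|\psi_{\sigma,J}\|^2$.
2. If $x\in J$, call $\mathsf{Merge}(\sigma,J\setminus\{x\},x)$.
3. If $x\notin J$, take one of three actions:
   - With probability $(1-p_t)w_j^{h\bot}/w_j^h$, move to $(\sigma\bot,J)$.
   - With probability $p_tw_j^{h0}/w_j^h$, move to $(\sigma(x,0),J)$.
   - With probability $\lambda_j^h/w_j^h$, abort if $x$ is unavailable. Otherwise query $G(x)$ and call $\mathsf{Merge}(\sigma,J,x)$.

The routine $\mathsf{Merge}(\sigma,J,x)$ uses the notation of Lemma 3.6 for its own arguments. Let $m$ be the right side of (6). The routine moves to $(\sigma\bot,J\cup\{x\})$ with probability $w_{j+1}^{h\bot}\|\mathbf a\|^2/m$, and to $(\sigma(x,1),J)$ with probability $w_j^{h1}\|\mathbf b\|^2/m$. Otherwise it aborts.

When $|\sigma|=T$, the simulator draws $o$ with probability $\|\Pi_o\psi_{\sigma,J}\|^2/\|\psi_{\sigma,J}\|^2$ and outputs $(o,M(\sigma)\cup J)$.

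These are valid probabilities by (W1) and (6). At node $(\sigma,J)$, the simulator has queried exactly $M(\sigma)\cup J$. Inside $\mathsf{Merge}(\sigma,J,x)$ it has also queried $x$. It can therefore compute every vector it needs, and it makes at most $k$ queries. The following proof also shows that a zero denominator is reached with probability zero.

**Lemma 3.8.** *If the weights have cost $W$, the simulator visits each node $(\sigma,J)$ with probability exactly $w_{\sigma,J}\|\psi_{\sigma,J}\|^2/W$.*

*Proof.* We use induction on $|\sigma|$. Initially $\psi_{\varnothing,\emptyset}$ is a unit vector, and $\psi_{\varnothing,J}=0$ for $J\ne\emptyset$.

Assume the claim for length $t-1$. The simulator is at $(\sigma,J)$ and draws a given $x\notin J$ with probability $w_j^h\|\mathbf v\|^2/W$. By (4), the first two moves in Step 3 then carry probabilities
$$w_j^{h\bot}\|P_x\hat\psi_{\sigma\bot,J}\|^2/W\qquad\text{and}\qquad w_j^{h0}\|\hat\psi_{\sigma(x,0),J}\|^2/W.$$
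The routine $\mathsf{Merge}(\sigma,J,x)$ is called from $(\sigma,J)$ with probability $\lambda_j^h\|\mathbf v\|^2/W$, and from $(\sigma,J\cup\{x\})$ with probability $w_{j+1}^h\|\mathbf u\|^2/W$. These add up to $m/W$. Its two moves thus carry probabilities
$$w_{j+1}^{h\bot}\|P_x\hat\psi_{\sigma\bot,J\cup\{x\}}\|^2/W\qquad\text{and}\qquad w_j^{h1}\|\hat\psi_{\sigma(x,1),J}\|^2/W.$$
A node whose history ends in $(x,b)$ receives exactly one of these terms. A node whose history ends in $\bot$ receives one term for each $x\in X$. The claim follows from $\sum_xP_x=I$ and $\|\hat\psi\|=\|\psi\|$. ∎

Lemmas 3.5 and 3.8 prove (2) whenever $W$ is the cost of admissible weights. Appendix A.1 gives the black-box implementation of the same output distribution.

### 3.4 Choice of the Weights and Proof of the Lifting Theorem

**Lemma 3.9.** *For every $W>L(\mathbf p,k)$, there are admissible weights of cost $W$.*

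*Proof.* Introduce nonnegative variables $\bar u_j^h,\bar v_j^h$, which stand for the squares of $u_j,v_j$ at pattern $h$. Fix $\bar u_0^h=0$, and fix $\bar u^h=0$ when $|h|=T$.

Let $m^\varnothing=(1,0,\dots,0)$. For $h\neq\varnothing$, let $m_j^h$ be the expression for $(a_j^h)^2$ in (1), written in the variables of the parent of $h$. For $\delta\ge0$, consider the program
$$\text{maximize}\quad\Psi=\sum_{|h|=T}\Phi_{r(h)}\big(\sqrt{\bar v^h}\big)\qquad\text{subject to}\quad\bar u_j^h+\bar v_j^h\le m_j^h+\delta,$$
and call its optimum $L_\delta$.

The objective and each $m_j^h$ with $h\ne\varnothing$ are nonnegative combinations of variables and of geometric means of two variables. They are therefore concave, nondecreasing, and homogeneous of degree one.

When $\delta=0$, we can make all constraints tight by raising the $\bar v_j^h$ in order of increasing $|h|$. This does not decrease $\Psi$, so $L_0=L(\mathbf p,k)$. The feasible sets are compact and decrease to the one for $\delta=0$, so $L_\delta\to L_0$. Fix $\delta>0$ with $L_\delta\le W$.

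The origin satisfies every constraint strictly. By Lagrange duality under Slater's condition, there are multipliers $w_j^h\ge0$ such that, for all nonnegative values of the variables,
$$\Psi+\sum_{h,j}w_j^h\big(m_j^h+\delta-\bar u_j^h-\bar v_j^h\big)\le L_\delta.$$
At the origin this gives $w_0^\varnothing\le W$. The nonconstant part of the left side is homogeneous of degree one and bounded above, so it is nowhere positive:
$$\Psi+\sum_{h\ne\varnothing,\,j}w_j^hm_j^h\le\sum_{h,j}w_j^h(\bar u_j^h+\bar v_j^h).$$
We specialize this inequality three times, setting all unnamed variables to zero.

- Taking $\bar v_j^h=1$ for some $|h|<T$ gives (W1).
- Taking $\bar v_j^h=v^2$ and $\bar u_{j+1}^h=u^2$ gives (W2).
- Taking $\bar v_j^h=a_j^2$ for all $j$, at one pattern of length $T$, gives (W3).

Finally, raising $w_0^\varnothing$ to $W$ preserves admissibility. ∎

Together with Appendix A.1, this proves Theorem 3.2.

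*Proof of the inequalities in Theorem 3.3.* Let $W$ be the cost of any admissible weights, and call the real oracle $G$. On challenge $ch$, the adversary $\mathcal B$ samples an independent oracle $H$ with the same distribution. It runs the classical simulator for $\mathcal A(ch)$ and answers $o$.

Fix the challenger's coins and an answer $o$. The challenger is then a decision tree. Each accepting leaf specifies a set $S$ of at most $k$ points, values $f:S\to Y$, and the challenge $ch$.

Since $H_S$ has the distribution of the random oracle, this leaf and answer contribute
$$\mathbb E_{H,G}\big[\mathbf 1[G|_S=f]\cdot\Pr[\mathcal A^{H_S}(ch)\to o]\big]$$
to the winning probability of $\mathcal A$. By (2), this is at most $W$ times the probability that $G|_S=f$ and that $\mathcal B^G(ch)$ answers $o$ after querying only inside $S$.

Summing over leaves and answers, and averaging over the coins, gives $\Pr[\mathcal A\text{ wins}]\le W\omega(\mathcal G)$. By Lemma 3.9 we may let $W$ decrease to $L(\mathbf p,k)$. The bound for $\mathcal G_R$ follows from Lemma 2.2. ∎

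### 3.5 Optimality for Multi-Search

In this section $\mathbf p$ and $k$ are fixed, and $N\to\infty$.

**Lemma 3.10.** *For every plan of value $V$, there is a $\mathbf p$-algorithm with the following property. Given the indicator function of any $k$-element set $S\subseteq[N]$, it outputs the elements of $S$ with probability at least $(V-o(1))\,k!/N^k$.*

*Proof.* Let $|+\rangle\in\mathbb C^N$ be the uniform superposition, and let $\mathcal E$ be its orthogonal complement. Put $\eta=k/N$ and
$$|\mu\rangle=N^{-1/2}\sum_x(\mathbf 1_S(x)-\eta)|x\rangle\in\mathcal E.$$
By phase kickback, a coherent query acts on the input register as $Z|x\rangle=(-1)^{\mathbf 1_S(x)}|x\rangle$. Direct calculation gives
$$Z|+\rangle=(1-2\eta)|+\rangle-2|\mu\rangle,\qquad Z|\mu\rangle=-(1-2\eta)|\mu\rangle-2\eta(1-\eta)|+\rangle.\tag{7}$$

The algorithm keeps a pattern $h$, appending $\bot$ after a coherent query and the answer bit after a classical one. Its quantum memory is $\bigoplus_{j\le r(h)}\mathcal E^{\otimes j}$. None of the operations below depends on $S$.

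We maintain the following invariant. After any transcript consistent with $S$ that has pattern $h$ and $m$ classical queries, the part of the state that has not aborted is
$$N^{-m/2}\bigoplus_{j\le r(h)}\big(a_j^h+O(\eta)\big)|\mu\rangle^{\otimes j}.\tag{8}$$
The errors are in the scalar coefficients, with constants depending only on $T$ and $k$. We omit them below. Initially the memory is in the summand $j=0$.

*Preparing a query.* Put $r=r(h)$. Map $\xi\in\mathcal E^{\otimes j}$ to
$$(v_j/a_j^h)\,\xi\otimes|+\rangle\ \oplus\ (u_j/a_j^h)\,\xi.$$
In the second term, the last tensor factor of $\xi$ serves as the query input. If $a_j^h=0$, use the coefficients $1$ and $0$. This is an isometry because $|+\rangle\perp\mathcal E$. With $u_{r+1}=0$, the state becomes
$$N^{-m/2}\bigoplus_{j\le r}|\mu\rangle^{\otimes j}\otimes\big(v_j|+\rangle+u_{j+1}|\mu\rangle\big).$$

*A classical query.* On outcome $x$, the last factor is replaced by the scalar $\sqrt{p_t/N}\,(v_j+\mathbf 1_S(x)u_{j+1})$. If the answer is $1$, abort on the summand $j=r$. By (1), this gives (8) for $h0$ or $h1$.

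*A coherent query.* By (7), the last factor becomes $\sqrt{1-p_t}\,(v_j|+\rangle-(u_{j+1}+2v_j)|\mu\rangle)$. For $1\le j\le r$, the spaces $\mathcal E^{\otimes j}\otimes|+\rangle$ and $\mathcal E^{\otimes(j-1)}\otimes\mathcal E$ are orthogonal copies of $\mathcal E^{\otimes j}$. They contain $|\mu\rangle^{\otimes j}$ with coefficients $\sqrt{1-p_t}\,v_j$ and $-\sqrt{1-p_t}\,(u_j+2v_{j-1})$.

Apply the rotation between the two copies that sends this pair to $(a_j^{h\bot},0)$. Then abort unless the input register is in state $|+\rangle$. This gives (8) for $h\bot$.

*The output.* After $T$ queries, put $r=r(h)$ and embed the memory in $(\mathbb C^N)^{\otimes r}$ by
$$\xi\in\mathcal E^{\otimes j}\ \longmapsto\ \binom rj^{-1/2}\sum_{I\subseteq[r],\,|I|=j}\xi_I\otimes|+\rangle^{\otimes([r]\setminus I)}.\tag{9}$$
Here $\xi_I$ is $\xi$ placed in the positions $I$. Different sets $I$ give orthogonal subspaces, so this is an isometry. Measure the $r$ registers, and output the results together with the $k-r$ classical query points that had answer $1$.

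Each tuple in $S^r$ has squared amplitude $N^{-m-r}(\Phi_r(a^h)+o(1))$. If $h$ has $m_0$ zeros, then $m+r=m_0+k$. There are $k!\,(N-k)^{m_0}$ choices of transcript and tuple for which the output lists $S$. So $h$ contributes $k!\,N^{-k}(\Phi_r(a^h)+o(1))$ to the success probability. Summing over $h$ proves the lemma. ∎

*Proof of optimality in Theorem 3.3.* Let each value of an oracle $[N]\to\{0,1\}$ equal $1$ with probability $\varepsilon=N^{-2}$. Take $R=\{(1,\dots,1)\}$, so that $\omega(\mathcal G_R)\le p(R)=\varepsilon^k$.

The oracle has exactly $k$ ones with probability $(1-o(1))N^k\varepsilon^k/k!$. Lemma 3.10, applied to an optimal plan, therefore gives winning probability at least $(L(\mathbf p,k)-o(1))\,\varepsilon^k$. ∎

Since the lifting inequality holds with the cost of any admissible weights, we also obtain the following.

**Corollary 3.11.** *$L(\mathbf p,k)$ is the infimum of the costs of admissible weights.*

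## 4 Lifting Theorems in the Noisy Oracle, Bounded-Depth and Hybrid Models

To obtain closed forms, we use geometric weights.

**Lemma 4.1.** *Let $\alpha>0$, $\Lambda\ge1+\alpha^{-2}$ and $\rho_1,\dots,\rho_T\ge1$. Suppose that for all $t$ and all $u,v\ge0$,*
$$(1-p_t)\alpha^2(u+2v)^2+p_t\Lambda^{-1}(u+v)^2\le(\rho_t-1)v^2+\rho_t\alpha^2u^2.\tag{10}$$
*Then $L(\mathbf p,k)\le\Lambda^k\prod_t\rho_t$. The choice $\rho_t=e^{2\alpha}$ always satisfies (10).*

*Proof.* Take $w_j^h=\Lambda^{r(h)}\alpha^{2j}\prod_{t>|h|}\rho_t$. Then (W1) says $\rho_t\ge1$, and (W2) is (10). Cauchy–Schwarz gives $\Phi_r(a)\le(1+\alpha^{-2})^r\sum_j\alpha^{2j}a_j^2$, which implies (W3). Now apply Corollary 3.11.

For the last claim, the left side of (10) is at most $\alpha^2(u+2v)^2$. By Cauchy–Schwarz, this is at most the right side whenever $1/\rho_t+4\alpha^2/(\rho_t-1)\le1$. For $\rho_t=e^{2\alpha}$, that condition reads $\alpha\le\sinh\alpha$. ∎

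### 4.1 The Noisy Oracle Setting

Define the *scale* $s=s(\mathbf p,k)$ as the least $s\ge1$ such that
$$\sum_{t=1}^T\min\{s,\,4/p_t\}\le ks^2,\tag{11}$$
where $4/0=\infty$. If $s>1$, continuity forces equality in (11).

**Theorem 4.2 (Lifting for Arbitrary Noise).** *For every schedule,*
$$(s^2/512)^k\le L(\mathbf p,k)\le(2e^2s^2)^k.$$
*The lower bound on the loss already holds for finding $k$ zeros of a uniform oracle, against algorithms that are not told which queries were classical.*

*Proof of the upper bound.* Take $\alpha=1/s$ and $\Lambda=2s^2$ in Lemma 4.1. For $p_t>0$, Cauchy–Schwarz bounds the left side of (10) by
$$(1-p_t/2)\,\alpha^2(u+2v)^2\le\alpha^2u^2+8\alpha^2v^2/p_t.$$
So both $\rho_t=1+8/(p_ts^2)$ and $\rho_t=e^{2/s}$ are valid. The smaller one satisfies $\ln\rho_t\le2\min\{s,4/p_t\}/s^2$. By (11), $\prod_t\rho_t\le e^{2k}$. ∎

For the lower bound, call a set of query slots a *group* if it is a singleton or if its noise rates sum to at most $1/2$.

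**Lemma 4.3.** *Suppose disjoint groups are placed in $k$ bins so that, in each bin, the squared group sizes sum to at least $\beta$. Then an algorithm finds $k$ zeros of a uniform oracle on a large enough domain with probability at least $(1-o(1))(\beta/(8|Y|))^k$, as $|Y|\to\infty$.*

*Proof.* Give each group its own registers and its own block of $N=\lfloor\sqrt{|Y|}\rfloor$ inputs. A group of size $m$ runs $i=\lfloor(m-1)/2\rfloor$ Grover iterations on its block, at two queries each. It then measures and checks the result with one more query. Noise does not affect this last query, and the iterations are noise-free with probability at least $1/2$.

The block has exactly one zero with probability $(1-o(1))N/|Y|$. In that case, noise-free iterations find it with probability $(1-o(1))(2i+1)^2/N$. Since $2i+1\ge m/2$, the group succeeds with probability at least $(1-o(1))m^2/(8|Y|)$.

The groups are independent. Hence each bin independently yields a verified zero with probability at least $(1-o(1))\beta/(8|Y|)$. ∎

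*Proof of the lower bound in Theorem 4.2.* Here $p(R)=|Y|^{-k}$. If $s<8$, guessing suffices. Otherwise put $\ell_t=\min\{s,4/p_t\}\in[4,s]$, so that $\sum_t\ell_t=ks^2$.

For each $i\ge2$, divide the slots with $2^i\le\ell_t<2^{i+1}$ into sets of size $m=\max\{1,2^{i-3}\}$, and discard any remainder. These slots have $p_t\le2^{2-i}$, so the sets are groups. They also satisfy $\ell_t<16m$ and $m\le s/8$.

The discarded slots contribute at most $\sum_{2^i\le s}2^{i-3}2^{i+1}\le s^2/3$ to $\sum_t\ell_t$. The squared group sizes therefore sum to at least $(k-\frac13)s^2/16\ge ks^2/24$.

Fill bins one at a time, closing a bin when its sum reaches $\beta=s^2/64$. Each bin uses less than $s^2/32$, so $k$ bins can be filled. Lemma 4.3 and Theorem 3.3 complete the proof. ∎

For constant rate $p$ and $T\ge k$, solving (11) gives $s^2=\min\{T^2/k^2,4T/(pk)\}$. This proves Theorem 1.2 in the following explicit form.

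**Corollary 4.4 (Lifting for Noisy Oracles).** *If $\mathcal A$ makes $T\ge k$ queries with noise rate $p$ in a $k$-query search game $\mathcal G$, then*
$$\Pr[\mathcal A\text{ wins }\mathcal G]\le\left(2e^2\min\left\{\frac{T^2}{k^2},\frac{4T}{pk}\right\}\right)^k\omega(\mathcal G).$$

*Remark.* Lifting to an arbitrary $k$-quantum-query adversary, as in [CGLS25], cannot improve this order. Such an adversary has scale $1$, so it finds $k$ zeros with probability at most $(2e^2/|Y|)^k$.

### 4.2 The Bounded-Depth Setting

We use the definition of [CGLS25]: all registers are measured in the computational basis after every $d$ queries. A layer of parallel queries is thus counted by its number of queries.

**Corollary 4.5 (Lifting for Bounded Depth).** *Let $k,d\le T$. If $\mathcal A$ has depth $d$ and makes $T$ queries in a $k$-query search game $\mathcal G$, then*
$$\Pr[\mathcal A\text{ wins }\mathcal G]\le2\left(2e^2\min\left\{\frac{T^2}{k^2},\frac{32dT}{k}\right\}\right)^k\omega(\mathcal G).$$
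*This is optimal up to $2^{O(k)}$, even for uniform oracles.*

*Proof.* The first term in the minimum comes from Corollary 4.4 with $p=0$. For the second, view $\mathcal A$ as $m=\lceil T/d\rceil$ stages, each of which starts from a classical state.

Run the stages with noise rate $1/(2d)$. Whenever an attempt contains a classical query, repeat the stage from a saved copy of its starting state. Allow $2m$ attempts, which use at most $4T$ queries.

Each attempt is noise-free with probability at least $1/2$, independently of the oracle and the past. With probability at least $1/2$, all stages therefore finish, and the output then has its original distribution. Corollary 4.4 gives the bound.

For optimality, put $b=\max\{1,\lfloor\min\{d,T/(4k)\}\rfloor\}$, so that $b\ge\min\{d,T/k\}/8$. The complete stages contain at least $T/2$ queries. Groups of size $b$ lying within single stages cover at least half of these. So there are at least $T/(4b)$ groups.

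There are also at least $k$ groups: if $b>1$ then $T/(4b)\ge k$, and if $b=1$ we use all $T$ slots. Each of $k$ bins can thus receive at least $T/(8bk)$ groups. The algorithm of Lemma 4.3, with $\beta=Tb/(8k)$, has depth $d$ and gives the matching bound. ∎

### 4.3 The Hybrid Setting

**Theorem 4.6 (Sharp Hybrid Lifting).** *Let $\mathbf p$ consist of $q$ zeros and $c$ ones.*

1. *For all $\alpha,y>0$, we have $L(\mathbf p,k)\le(1+\alpha^{-2}+y^{-1})^ke^{2q\alpha+cy}$. The summand $1$ may be dropped if $y\le1$.*
2. *$L(\mathbf p,1)\le(2q+\sqrt{c+1})^2$, with equality when the quantum queries come first.*
3. *If $q,c\ge k^2$, then $L(\mathbf p,k)\le60k(k+1)^2A_{k,q,c}$. If in addition the quantum queries come first, then $L(\mathbf p,k)\ge A_{k,q,c}/2$.*

*Proof.* For part 1, take any $\Lambda\ge\alpha^{-2}+\max\{1,y^{-1}\}$ in Lemma 4.1. Use $\rho_t=e^{2\alpha}$ for quantum queries. For classical queries, Cauchy–Schwarz gives $\Lambda^{-1}(u+v)^2\le\alpha^2u^2+yv^2$, so $\rho_t=1+y$ is valid.

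For part 2, follow a plan along the pattern with $\bot$ at every quantum query and $0$ at every classical query. Along it, $a_0=1$. A quantum query increases $a_1$ by at most $2$, with equality when $v_1=0$.

Let $b_i$ be the choice of $u_1$ at the $i$-th classical query. That query decreases $a_1^2$ by $b_i^2$ and creates a branch of final value $(1+b_i)^2$. Let $b_{c+1}$ be the final value of $a_1$.

Consider the Euclidean norm of the vector formed by $a_1$ and the $b_i$ chosen so far. Classical queries preserve it, and each quantum query increases it by at most $2$. Hence $\|b\|\le2q$, and the plan has value
$$\sum_{i=1}^{c+1}(1+b_i)^2\le(\sqrt{c+1}+2q)^2.$$
When the quantum queries come first, the choice $b_i=2q/\sqrt{c+1}$ attains equality.

Part 3 is proved in Appendix A.2. ∎

## 5 Applications

Let $T\ge k$, and put $\Delta=2e^2\min\{T^2/k^2,\,4T/(pk)\}$. We state the results for noise rate $p$. By Corollary 4.5, they hold for depth $d\le T$ after replacing $1/p$ by $8d$ and multiplying the probability bound by $2$.

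### 5.1 Direct Product Theorem

**Corollary 5.1.** *A $\mathbf p$-algorithm wins $\mathcal G_R^{\otimes g}$ with probability at most $L(\mathbf p,gk)\,p(R)^g$. In particular, an algorithm making $gT$ queries with noise rate $p$ wins with probability at most $(\Delta^kp(R))^g$.*

*Proof.* The challenger makes $gk$ queries. Apply Theorem 3.3, Lemma 2.2 and Corollary 4.4, noting that $\Delta$ depends on $T$ and $k$ only through $T/k$. ∎

### 5.2 Multi-Search, Inversion, Collisions and 3SUM

**Corollary 5.2.** *For a uniform oracle with $N=|Y|$, an algorithm making $T$ queries with noise rate $p$ obeys the following bounds.*

| Task | $p(R)$ | Success probability at most |
|---|---|---|
| Find $k$ zeros | $N^{-k}$ | $(\Delta/N)^k$ |
| Invert $k$ given distinct images | $k!\,N^{-k}$ | $k!\,(\Delta/N)^k$ |
| Find a $k$-collision | $N^{1-k}$ | $\Delta^k/N^{k-1}$ |
| Find three inputs whose images sum to $0$ modulo $N$ | $1/N$ | $O(T^3/(p^3N))$ |

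*Proof.* Count the tuples that have a reordering in $R$, then apply Corollary 4.4 and Lemma 2.2. ∎

By Theorem 4.2, the first row is tight up to $2^{O(k)}$ for large $N$. We do not claim tightness for every game. For example, the collision bound $O(T^2/(p^2N))$ has the optimal order $\Theta(T^2/(pN))$ of [HLS24] only at constant noise.

## A Deferred Proofs

### A.1 The Black-Box Simulator of Theorem 3.2

We run Definition 3.7 on amplitudes and process the nodes one level at a time. All accesses to $G$ at a given level can then share one query.

Besides the registers of $\mathcal A$, the simulator keeps a label and a status. The label stores a node $(\sigma,J)$, the transcript $\tau(\sigma)$, and the values of $G$ on $J$ as a sorted list. The status is *running*, *waiting* or *answered*. We show that the component produced on each running label is
$$\sqrt{w_{\sigma,J}/W}\;\psi_{\sigma,J}.\tag{12}$$
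This holds for $|\sigma|=0$ if we start with $U_\varnothing|0\rangle$ on the label $(\varnothing,\emptyset)$.

The simulator makes passes $\ell=0,\dots,k$, each with steps $t=1,\dots,T$. Step $(\ell,t)$ acts on running and answered labels of level $\ell$ with $|\sigma|=t-1$. Controlled on the query input $x$, it applies one of two maps.

**Split.** On a running label $(\sigma,J)$ with $x\notin J$, create three branches. Their amplitudes are the square roots of the probabilities in Step 3 of Definition 3.7.

- The first applies $E_{H_{M(\sigma)}(x)}$ and receives the label $(\sigma\bot,J)$.
- The second receives the label $(\sigma(x,0),J)$.
- The third becomes waiting if $x$ is available, and aborts otherwise.

**Merge.** On the label $(\sigma,J\cup\{x\})$, apply the following linear map to the pair of answered and running components:
$$\Big(\sqrt{\lambda_j^h}\,\mathbf v,\ \sqrt{w_{j+1}^h}\,\mathbf u\Big)\longmapsto\Big(\sqrt{w_{j+1}^{h\bot}}\,\mathbf a,\ \sqrt{w_j^{h1}}\,\mathbf b\Big).$$
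Here $\mathbf a,\mathbf b$ are given by the right sides of (5). Place the results on the running labels $(\sigma\bot,J\cup\{x\})$ and $(\sigma(x,1),J)$. The proof of (6) applies to arbitrary vectors $\mathbf u,\mathbf v$, so this map is a well-defined contraction. On an input component of weight zero, define both maps to be zero.

All these maps have mutually orthogonal domains and mutually orthogonal ranges, and their ranges are unoccupied before the step. Together with the identity on the other occupied labels, they form a contraction. It can therefore be implemented by a unitary followed by an abort measurement. The step ends by applying $U_{\tau(\sigma')}$ on each new running label $(\sigma',J')$.

After each pass $\ell<k$, one query to $G$ converts every waiting label $(\sigma,J)$ with input $x$ into the answered label $(\sigma,J\cup\{x\})$. The insertion is reversible because the input register still holds $x$. On all other branches, we make the query act trivially by putting its target register in the uniform superposition.

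Step $(\ell,t)$ uses only the outputs of steps $(\ell,t-1)$ and $(\ell-1,t)$, both of which have already run. Induction using (4) and (5) now gives (12). Measuring the final label and $\{\Pi_o\}$ yields the output distribution of Definition 3.7.

Each step uses $O(1)$ queries to $H$. In the Hadamard basis of the query output register, each $E_y$ is diagonal with entries $\pm1$. Split and Merge are then constant-size matrices, combined with reversible relabeling. For the weights of Lemma 4.1, their entries depend only on $t$ and these signs. Allowing arbitrary one-qubit rotations, the overhead beyond the $k+1$ passes is thus polynomial in $T$, $k$, $\log|X|$ and $\log|Y|$. ∎

### A.2 Proof of Theorem 4.6, Part 3

For $q,c\ge k^2$ and $j\le k$, the inequality $\prod_i(1-x_i)\ge1-\sum_ix_i$ for $x_i\in[0,1]$ gives
$$\binom qj\ge\frac{q^j}{2\,j!},\qquad\frac{c^{k-j}}{(k-j)!}\ge\binom c{k-j}\ge\binom{c-j}{k-j}\ge\frac{c^{k-j}}{2\,(k-j)!}.\tag{13}$$

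*Upper bound.* Let $\theta\in(0,1)$ solve $\theta^3/(1-\theta)^2=q^2/(ck)$. Put
$$\alpha=k\theta/q,\qquad y=k(1-\theta)/c\le1,\qquad\Lambda=\alpha^{-2}+y^{-1}.$$
Then $\alpha^{-2}=\theta\Lambda$, and part 1 gives $L(\mathbf p,k)\le B:=\Lambda^ke^{2q\alpha+cy}$.

Let $b_j$ be the binomial probabilities with parameters $k$ and $\theta$. Let $\pi_j$ and $\pi_j'$ be the Poisson probabilities with means $k\theta$ and $k(1-\theta)$. Put $\kappa=e^{-k}k^k/k!\ge1/(e\sqrt k)$. Then $\pi_j\pi'_{k-j}=\kappa b_j$, and hence also $\pi_j\ge\kappa b_j$. By (13) and convexity,
$$
\begin{aligned}
8A_{k,q,c}&\ge\sum_j\binom kj\frac{q^{2j}}{j!^2}\frac{c^{k-j}}{(k-j)!}
=B\sum_jb_j\pi_j^2\pi'_{k-j}\\
&\ge B\kappa^2\sum_jb_j^3\ \ge\ \frac{B}{e^2k(k+1)^2}.
\end{aligned}
$$
The bound follows because $8e^2<60$.

*Lower bound.* For the $q$ quantum queries, use the plan with $u_j=v_j=a_j/\sqrt2$ for $j\ge1$. By (1), each query keeps $a_0=1$ and replaces $a_j^2$ by at least
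$$a_j^2/2+\big(a_j/\sqrt2+\sqrt2\,a_{j-1}\big)^2\ge(a_j+a_{j-1})^2.$$
After $q$ queries, we therefore have $a_j\ge\binom qj$.

Run the algorithm of Lemma 3.10 through these queries. Then apply (9) with $c$ registers in place of $r$, measure them, and query all $c$ results classically.

There are $\binom ck k!\,(N-k)^{c-k}$ outcomes in which each element of $S$ appears exactly once. Each has amplitude
$$N^{-c/2}\Big(\sum_ja_j\binom kj\binom cj^{-1/2}+o(1)\Big).$$
Using the biased oracle of Section 3.5 and Theorem 3.3, we conclude that
$$L(\mathbf p,k)\ge\binom ck\sum_j\binom qj^2\binom kj^2\binom cj^{-1}=\sum_j\binom qj^2\binom kj\binom{c-j}{k-j}\ge\frac{A_{k,q,c}}2.$$
The equality uses $\binom ck\binom kj=\binom cj\binom{c-j}{k-j}$, and the last step uses (13). ∎
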